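# Relative property (T) without continuity constants: a Baire category proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Peterson and Popa that rigidity of an inclusion of finite von Neumann algebras can be tested without continuity constants. It applies Baire's theorem to a compact space of completely positive maps. We also show that the original statement needs two corrections: its uniform conditions are strictly stronger than rigidity, and non-separable algebras require an extra hypothesis.

Let $N$ be a finite von Neumann algebra with countably decomposable center, and let $B\subset N$ be a von Neumann subalgebra, with unit ball $(B)_1$. The letter $\tau$ denotes a normal faithful tracial state on $N$, and "separable" refers to $\|\cdot\|_2$. We write $\mathcal P$ for the set of completely positive (c.p.) maps $\phi:N\to N$ with $\phi(1)\le1$ and $\tau\circ\phi\le\tau$. Such maps are automatically normal.

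A vector $\xi$ in a Hilbert $N$-bimodule is *$B$-central* if $b\xi=\xi b$ for all $b\in B$, and *$(F,\delta)$-central* if $\|y\xi-\xi y\|\le\delta$ for all $y\in F$. It is *$\delta$-tracial* if $\|\langle\cdot\,\xi,\xi\rangle-\tau\|<\delta$ and $\|\langle\xi\,\cdot,\xi\rangle-\tau\|<\delta$. Popa proved that the following conditions are equivalent, and called $B\subset N$ *rigid* when they hold ([P], 4.1 and 4.2).

**(0.1).** For some $\tau$ and every $\varepsilon>0$, there are a finite $F\subset N$ and $\delta>0$ such that every $(F,\delta)$-central, $\delta$-tracial vector is within $\varepsilon$ of a $B$-central vector.

**(0.2).** For some $\tau$ and every $\varepsilon>0$, there are a finite $F\subset N$ and $\delta>0$ such that every $\phi\in\mathcal P$ with $\|\phi(x)-x\|_2\le\delta$ on $F$ satisfies $\|\phi(b)-b\|_2\le\varepsilon$ on $(B)_1$.

**(0.3), (0.4).** Condition (0.1), respectively (0.2), holds for every $\tau$.

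Condition (0.1) has "continuity constants": it says where the central vector is to be found. The Kazhdan–Margulis relative property (T) for groups asks only that an invariant vector exist. Jolissaint ([Jo]) used negative definite functions to show that the two versions agree for $\sigma$-compact groups. Peterson and Popa ([PP]) treated von Neumann algebras by means of infinite products of c.p. maps. Their Theorem 1 asserts the equivalence of the following five conditions. (All references to [PP] are to the arXiv text, whose numbering we keep.)

**(1.1).** $B\subset N$ is rigid.

**(1.2).** For some $\tau$ there are a finite $F_0\subset N$ and $\delta_0>0$ with this property: for every $\varepsilon>0$ there is $\delta>0$ such that a bimodule containing an $(F_0,\delta_0)$-central, $\delta$-tracial vector contains a $B$-central, $\varepsilon$-tracial vector.

**(1.2′).** For some $\tau$ and every $\varepsilon>0$, there are a finite $F\subset N$ and $\delta>0$ such that a bimodule containing an $(F,\delta)$-central, $\delta$-tracial vector $\xi$ contains a $B$-central, $\varepsilon$-tracial vector $\xi_0$.

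**(1.3), (1.3′).** Condition (1.2), respectively (1.2′), holds for every $\tau$.

The substance of the theorem is that (1.2′), the weakest of these, implies rigidity. The argument in [PP] is carried out for separable $N$, after a reduction to that case. To cover arbitrary $N$ we add one more condition.

**(1.4).** Condition (1.2′) holds, and there is a separable von Neumann subalgebra $N_0\subset N$ such that $\xi_0$ can always be taken in $\overline{\rm sp}\,N_0\xi N_0$.

**Theorem 1.** *1°. If $N$ is separable, then (1.1), (1.2′) and (1.3′) are equivalent, and each of (1.2), (1.3) implies them.*

*2°. For arbitrary $N$, condition (1.1) implies (1.3′) and is equivalent to (1.4).*

This differs from the statement in [PP] in two respects. Both changes are forced, because that statement is false as printed.

**Proposition 2.** *1°. The inclusion $B=N=\ell^\infty(\mathbb N)$ is rigid but satisfies neither (1.2) nor (1.3).*

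*2°. There is a non-separable ${\rm II}_1$ factor $N$ with an abelian subalgebra $B$ that satisfies (1.2), (1.2′), (1.3) and (1.3′) but is not rigid.*

The two results together decide every implication between rigidity and the other four conditions of [PP], both for separable $N$ and in general.

The proof of Theorem 1 is direct. By hypothesis, each $\phi\in\mathcal P$ near the identity has a "translate" $\mathcal T_Y\phi$ that is uniformly close to the identity on $(B)_1$. Countably many $Y$ suffice, so by Baire's theorem a single $Y$ works on an open set of maps. If $\phi$ lies in that set and $\psi$ is near the identity, then $Y$ works for both $\phi$ and $\psi\circ\phi$. Comparing the two shows that $\psi$ almost fixes $(B)_1$. We measure closeness in $\|\cdot\|_1$, which makes truncation of vectors unnecessary. The reduction to positive operators, the truncation lemma, and the infinite product of [PP], with its recursive construction and tail estimates, all disappear.

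The translates $\mathcal T_Y\phi$, and the idea of commuting them past a map near the identity, come from [PP]. Lemma 3 below is an $L^1$ form of standard estimates in ([P], 1.1). The category argument follows the pattern of the uniform boundedness principle. Baire's theorem has been used on spaces of representations, in connection with property (T), by Kerr and Pichot ([KP]). The proof of Theorem 1 is independent of Proposition 2 and of the Appendix.

*Proof of Theorem 1.* For vectors $\eta,\zeta$ in a bimodule and $x,y\in(N)_1$ we have
$$|\langle x\eta y,\eta\rangle-\langle x\zeta y,\zeta\rangle|\le\|\eta-\zeta\|\,(\|\eta\|+\|\zeta\|).\tag{a}$$
So a vector close to an almost tracial one is almost tracial, and (0.3) gives (1.1) ⇒ (1.3′). The implications (1.3′) ⇒ (1.2′) and (1.3) ⇒ (1.2) ⇒ (1.2′) are immediate. If $N$ is separable, then (1.2′), applied to $\overline{\rm sp}\,N\xi N$, gives (1.4) with $N_0=N$.

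For (1.1) ⇒ (1.4), let $N_0$ be generated by the finite sets that (0.2) provides for $\varepsilon=1/n$, $n\ge1$. The trace-preserving expectation onto $N_0$ fixes these sets, hence fixes $B$, so $B\subset N_0$. The projection onto $\overline{\rm sp}\,N_0\xi N_0$ therefore commutes with both actions of $B$, and it fixes $\xi$. Apply it to the vector given by (0.3) and use (a).

It remains to prove (1.4) ⇒ (0.2). Give $\mathcal P$ the weakest topology making the functions $\phi\mapsto\tau(\phi(x)y)$, $x,y\in N$, continuous. This is the topology of pointwise ultraweak convergence, so $\mathcal P$ is compact Hausdorff. It is closed under composition, and $\psi\mapsto\psi\circ\phi$ is continuous for each $\phi$.

For $\phi\in\mathcal P$, the GNS construction gives a bimodule $\mathcal H_\phi$ and a vector $\xi_\phi$ with $\langle x\xi_\phi y,\xi_\phi\rangle=\tau(\phi(x)y)$. The functionals $\langle\cdot\,\xi_\phi,\xi_\phi\rangle$ and $\langle\xi_\phi\,\cdot,\xi_\phi\rangle$ are dominated by $\tau$, so both are at distance $1-\tau(\phi(1))$ from $\tau$. Also,
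$$\|[y,\xi_\phi]\|^2=\tau(\phi(y^*y))+\tau(\phi(1)yy^*)-2\,{\rm Re}\,\tau(\phi(y)y^*).$$
These expressions are continuous in $\phi$ and vanish at the identity. Thus
$$\tau(\phi(1))\to1\quad\text{and}\quad\|[y,\xi_\phi]\|\to0\ \ (y\in N)\quad\text{as }\phi\to{\rm id}.\tag{b}$$

**Lemma 3.** *If $\psi\in\mathcal P$ and $a,x,y\in N$, then $\|\psi(a)\|_1\le\|a\|_1$ and*
$$\|\psi(x^*ay)-x^*\psi(a)y\|_1\le\|a\|\big(\|x\|\,\|[y,\xi_\psi]\|+\|y\|\,\|[x,\xi_\psi]\|\big).$$

*Proof.* Put $\xi=\xi_\psi$, let $a=v|a|$ be the polar decomposition, and let $z\in(N)_1$. Then
$$\tau(\psi(a)z)=\langle|a|^{1/2}\xi z,\,|a|^{1/2}v^*\xi\rangle,$$
and both vectors have norm at most $\|a\|_1^{1/2}$. Next,
$$\tau\big((\psi(x^*ay)-x^*\psi(a)y)z\big)=\langle a[y,\xi]z,\,x\xi\rangle+\langle a\xi yz,\,[x,\xi]\rangle .$$
Use $\|\xi\|\le1$ and take the supremum over $z$. ∎

*Proof of* (1.4) ⇒ (0.2). Fix $\varepsilon>0$, and let $F,\delta,N_0$ be given by (1.4). By (b), there is an open neighborhood $U$ of ${\rm id}$ such that $\xi_\phi$ is $(F,\delta)$-central and $\delta$-tracial for all $\phi\in U$.

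Let $D$ be a countable $\|\cdot\|_2$-dense subset of $N_0$. For a finite sequence $Y=((x_i,y_i))_i$ in $D\times D$, put
$$\mathcal T_Y\phi(b)=\sum_{i,j}y_j^*\,\phi(x_j^*bx_i)\,y_i,\qquad C_Y=\{\phi\in\mathcal P:\ \|\mathcal T_Y\phi(b)-b\|_1\le\varepsilon\ \text{ for all }b\in(B)_1\}.$$
Each $C_Y$ is closed, because it is defined by the inequalities $|\tau((\mathcal T_Y\phi(b)-b)z)|\le\varepsilon$ for $b\in(B)_1$ and $z\in(N)_1$.

These countably many sets cover $U$. Indeed, let $\phi\in U$, and let $\xi_0\in\overline{\rm sp}\,N_0\xi_\phi N_0$ be $B$-central and $\varepsilon$-tracial. Since $\langle b\xi_0z,\xi_0\rangle=\langle\xi_0bz,\xi_0\rangle$, we have
$$\sup_{b\in(B)_1,\ z\in(N)_1}|\langle b\xi_0z,\xi_0\rangle-\tau(bz)|<\varepsilon .$$
By (a), this remains true when $\xi_0$ is replaced by a sufficiently close vector $\eta$. As $\|x\xi_\phi\|,\|\xi_\phi x\|\le\|x\|_2$, we can take $\eta=\sum_ix_i\xi_\phi y_i$ with $x_i,y_i\in D$. Then $\langle b\eta z,\eta\rangle=\tau(\mathcal T_Y\phi(b)z)$, so $\phi\in C_Y$.

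By Baire's theorem, some $C_Y$ has an interior point $\phi$. Fix this $Y$ and this $\phi$. For all $\psi$ in a neighborhood $V$ of ${\rm id}$ we have $\psi\circ\phi\in C_Y$. For $b\in(B)_1$, the elements $a_{ij}=\phi(x_j^*bx_i)$ satisfy $\|a_{ij}\|\le\|x_i\|\|x_j\|$, and
$$\psi(\mathcal T_Y\phi(b))-\mathcal T_Y(\psi\circ\phi)(b)=\sum_{i,j}\big(\psi(y_j^*a_{ij}y_i)-y_j^*\psi(a_{ij})y_i\big).$$
By Lemma 3 and (b), we may shrink $V$ so that this has $\|\cdot\|_1$-norm at most $\varepsilon$ for all $\psi\in V$ and $b\in(B)_1$. For such $\psi$ and $b$,
$$\begin{aligned}\|\psi(b)-b\|_1\le{}&\|\psi(b-\mathcal T_Y\phi(b))\|_1+\|\psi(\mathcal T_Y\phi(b))-\mathcal T_Y(\psi\circ\phi)(b)\|_1\\&+\|\mathcal T_Y(\psi\circ\phi)(b)-b\|_1\ \le\ 3\varepsilon .\end{aligned}$$
Here the first term is at most $\varepsilon$ because $\phi\in C_Y$ and $\psi$ contracts $\|\cdot\|_1$. Since $\|\psi(b)-b\|\le2$, we get $\|\psi(b)-b\|_2^2\le6\varepsilon$.

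Finally, by the Cauchy–Schwarz inequality, $V$ contains a set of the form $\{\psi:\|\psi(x)-x\|_2\le\delta'\text{ for }x\in F'\}$ with $F'$ finite and $\delta'>0$. This is (0.2). ∎

*Proof of Proposition 2.* 1°. Fix any $\tau$. Let $e_1,e_2,\dots$ be the minimal projections, and put $\tau_k=\tau(e_k)$. Choose $m$ with $\|1-\sum_{i\le m}e_i\|_2\le\varepsilon$. Maps in $\mathcal P$ contract $\|\cdot\|_2$, so if $\|\phi(e_i)-e_i\|_2\le\varepsilon/m$ for $i\le m$, then $\|\phi(b)-b\|_2\le3\varepsilon$ on $(B)_1$. Thus the inclusion is rigid.

Given $F_0$ and $\delta_0$, choose $k>1$ with $\tau_k\le\tau_1$ and $8\tau_k\|y\|^2\le\delta_0^2$ for all $y\in F_0$. Start with the measure on $\mathbb N^2$ that gives mass $\tau_i$ to each point $(i,i)$. Move mass $\tau_k$ from $(1,1)$ to $(1,k)$, and from $(k,k)$ to $(k,1)$. The resulting measure $\nu$ has both marginals equal to $\tau$.

In the bimodule $L^2(\mathbb N^2,\nu)$, the constant function $1$ is exactly tracial and $(F_0,\delta_0)$-central. A $B$-central vector $\xi_0$ is supported on the diagonal, and $\nu(k,k)=0$, so $e_k\xi_0=0$. Hence (1.2) fails for $\varepsilon=\tau_k$.

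2°. Take $G,H,\Lambda,F,C$ from Theorem A in the Appendix, and put $N=L(G)$ and $B=L(H)$. By (A.3), $L(\Lambda)'\cap N=\mathbb C$. In particular $N$ is a ${\rm II}_1$ factor, so $\tau$ is unique.

Let $F_0=\{u_g:g\in F\}$ and $\delta_0=1/(2C)$. Let $\xi$ be an $(F_0,\delta_0)$-central, $\frac12$-tracial vector in a bimodule, so that $\|\xi\|>1/2$. Apply (A.1) to the representation $\pi(g)\zeta=u_g\zeta u_g^*$. It gives $t\in G$ and a nonzero vector $\eta$ fixed by $\Lambda$ and $t^{-1}Ht$, which we normalize. The densities of $\langle\cdot\,\eta,\eta\rangle$ and $\langle\eta\,\cdot,\eta\rangle$ commute with $L(\Lambda)$, so both equal $1$. Thus $u_t\eta u_t^*$ is $B$-central and exactly tracial. This proves (1.3) and (1.3′), hence also (1.2) and (1.2′).

On the other hand, the functions $\varphi$ in (A.2) define maps $u_g\mapsto\varphi(g)u_g$ in $\mathcal P$. These converge to the identity pointwise in $\|\cdot\|_2$, and each annihilates a unitary of $B$. So $B\subset N$ is not rigid. ∎

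**Remarks 4.** 1°. Separability entered the proof of Theorem 1 only to make the family $\{C_Y\}$ countable. The reduction to the separable case in [PP] induces bimodules from a separable intermediate algebra up to $N$. That step fails because the induced bimodule can acquire new $B$-central vectors. The first example in Proposition 2 shows that the implications (1.2′) ⇒ (1.2) and (1.3′) ⇒ (1.3), taken as evident in [PP], also fail.

2°. The same argument proves Jolissaint's theorem for a countable group $G$ and a subgroup $H$. For $Y\in\mathbb Q[i]G$ and a normalized positive definite function $\varphi$, put $\mathcal T_Y\varphi(g)=\varphi(Y^*gY)$. Let $C_Y$ be the closed set of those $\varphi$ with $|\mathcal T_Y\varphi-1|\le\varepsilon$ on $H$. If there is a Kazhdan pair for $H\subset G$, these sets cover a neighborhood of $1$, so some $C_Y$ has an interior point $\varphi$. As $\psi\to1$, eventually $\psi\varphi\in C_Y$, while $\mathcal T_Y(\psi\varphi)-\psi\,\mathcal T_Y\varphi\to0$ uniformly on $G$. Hence eventually $|\psi-1|\le3\varepsilon$ on $H$.

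## Appendix

Cornulier ([Co], Section 2.2) records as open whether Jolissaint's theorem holds without $\sigma$-compactness. The following example shows that it does not, even for discrete groups.

**Theorem A.** *There are an uncountable discrete group $G$, subgroups $H$ and $\Lambda$ with $H$ countable abelian, a finite set $F\subset G$, and $C>0$, with the following properties.*

**(A.1).** *For every unitary representation $\pi$ of $G$ and every vector $\xi$, there are $t\in G$ and a vector $\eta$ fixed by $\Lambda$ and $t^{-1}Ht$ such that $\|\eta-\xi\|\le C\max_{g\in F}\|\pi(g)\xi-\xi\|$.*

**(A.2).** *There is a net of normalized positive definite functions on $G$ that tends pointwise to $1$, each of which vanishes somewhere on $H$.*

**(A.3).** *Every $g\ne1$ has infinitely many conjugates under $\Lambda$.*

The conjugates of $H$ will include subgroups indexed by pairs of points in an inverse limit of Margulis' expanders. The spectral gap forces an almost invariant vector to be almost fixed by most of these subgroups, but it gives no control over any prescribed finite number of them. We use standard facts about property (T) from [BHV] and about HNN extensions from [S]. We also need a gluing lemma, in the spirit of Boca's free products of c.p. maps ([Bo]).

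**Lemma B.** *Let $K$ be a countable group, and let $\alpha_i:K^{(i)}\to K$ be injective homomorphisms defined on subgroups of $K$. Let $\varphi$ be a normalized positive definite function on $K$ with $\varphi\circ\alpha_i=\varphi$ on $K^{(i)}$ for all $i$. Then $\varphi$ has a positive definite extension to the HNN extension $\langle K,t_i\mid t_ikt_i^{-1}=\alpha_i(k)\rangle$ with $\varphi(t_i)=1$ for all $i$.*

*Proof.* For a countable group $\Gamma$, let $\rho_\Gamma$ be the direct sum of $\mathfrak c=2^{\aleph_0}$ copies of each of its GNS representations. It has dimension $\mathfrak c$ and contains every representation of dimension at most $\mathfrak c$. By the Schröder–Bernstein theorem for representations, any representation of dimension $\mathfrak c$ containing $\rho_\Gamma$ is equivalent to it. If $\Gamma\subset K$, then $\rho_K|_\Gamma$ contains $\rho_\Gamma$, since positive definite functions on $\Gamma$ extend by zero to $K$.

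Let $\pi=\pi_\varphi\oplus\rho_K$, and let $\xi$ be the GNS vector in the first summand. Compare the representations $\pi|_{K^{(i)}}$ and $\pi\circ\alpha_i$ of $K^{(i)}$. Their cyclic subrepresentations generated by $\xi$ are equivalent by a unitary fixing $\xi$. The two orthogonal complements contain $\rho_{K^{(i)}}$, so they are equivalent too. We obtain a unitary $\pi(t_i)$ that fixes $\xi$ and satisfies the required relations. The coefficient of $\xi$ is the desired extension. ∎

*Proof of Theorem A.* Let $\Lambda=SL_3(\mathbb Z)$, with a finite symmetric generating set $S$. This group has infinite conjugacy classes and contains a free group of infinite rank. By property (T), there is $\kappa>0$ such that
$$\|\xi-P\xi\|\le\kappa\max_{s\in S}\|\pi(s)\xi-\xi\|$$
in every unitary representation of $\Lambda$, where $P$ is the projection onto the invariant vectors.

For $n\ge1$ let $X_n$ be the image of $\Lambda$ modulo $2^n$. Let $X=\varprojlim X_n$, with its Haar probability measure, and write $x_n\in X_n$ for the image of $x\in X$. The dense subgroup $\Lambda$ acts ergodically on $X$ by left translation. So every continuous function $f$ from $X$ to a Hilbert space satisfies
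$$\iint\|f(x)-f(y)\|^2\,dx\,dy\le2\kappa^2\max_{s\in S}\int\|f(sx)-f(x)\|^2\,dx.\tag{c}$$
The set $\Omega=\{(x,y):x_1\ne y_1,\ y\notin\Lambda x\}$ has measure at least $1/2$. Fix $\omega_0\in\Omega$.

Let $W$ and $A$ be the $\mathbb F_2$-vector spaces with bases $\{1,2,\dots\}\times\Lambda$ and $(\bigsqcup_nX_n)\times\Lambda$. The group $\Lambda$ acts on both by left translation of the second coordinate only. Define equivariant linear maps $W\to A$ by
$$\theta_x(n,\lambda)=(x_n,\lambda),\qquad\theta_{x,y}=\theta_x+\theta_y.$$
For $\omega\in\Omega$, the map $\theta_\omega$ is injective.

Let $E\subset A$ be the countable, $\Lambda$-invariant set of nonzero elements of the form $\theta_{x,sx}(h)$, with $x\in X$, $s\in S$ and $h\in W$. Enlarge $A$ to $\tilde A$ by adding basis vectors $z_e$, $e\in E$, with $\lambda\cdot z_e=z_{\lambda\cdot e}$. Let $z$ be one of the $z_e$, and put
$$K_0=\tilde A\rtimes\Lambda,\qquad K_1=\langle K_0,\ r_e,r'_e\ (e\in E)\mid r_ezr_e^{-1}=z_e,\ \ r'_ez{r'_e}^{-1}=e+z_e\rangle .$$
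The stable letters generate a countable free group $R$. Choose an embedding $\iota:R\to\Lambda$ and form a second HNN extension,
$$G=\langle K_1,\ w,\ t_\omega\ (\omega\in\Omega)\mid wrw^{-1}=\iota(r)\ (r\in R),\ \ t_\omega\theta_\omega(h)t_\omega^{-1}=\theta_{\omega_0}(h)\ (h\in W)\rangle .$$
Finally, put $H=\theta_{\omega_0}(W)$ and $F=S\cup\{z,w\}$.

*Proof of* (A.1). The function $|g|=\|\pi(g)\xi-\xi\|$ is symmetric and subadditive. Let $\delta$ be its maximum on $F$. Then $|\cdot|$ is at most $2\kappa\delta$ on $\Lambda$, hence at most $(2\kappa+2)\delta$ on $R$, hence at most $(4\kappa+5)\delta$ at every $z_e$ and $e+z_e$. Therefore $|e|\le c\delta$ on $E$, where $c=8\kappa+10$.

For $h\in W$, apply (c) to $f(x)=\pi(\theta_x(h))\xi$. This gives
$$\iint|\theta_{x,y}(h)|^2\,dx\,dy\le2\kappa^2c^2\delta^2 .$$
The average of the integrand over $h$ in a finite subgroup $W'\subset W$ is twice the squared distance from $\xi$ to the vectors fixed by $\theta_{x,y}(W')$. Let $W'$ increase to $W$. By monotone convergence,
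$$\iint\|\xi-P_{x,y}\xi\|^2\,dx\,dy\le\kappa^2c^2\delta^2,$$
where $P_{x,y}$ is the projection onto the vectors fixed by $\theta_{x,y}(W)$. So $\|\xi-P_\omega\xi\|\le2\kappa c\delta$ for some $\omega\in\Omega$. Since $\Lambda$ normalizes $\theta_\omega(W)$, the projections $P$ and $P_\omega$ commute. Take $\eta=PP_\omega\xi$, $t=t_\omega$ and $C=\kappa(1+2c)$.

*Proof of* (A.2). Fix an integer $L\ge2$ and a finite set $J\subset\Omega$ containing $\omega_0$. Let $Z\subset X$ be the set of coordinates of the pairs in $J$. Partition it into classes $Z_1,\dots,Z_k$ according to $\Lambda$-orbits.

Make $X_n$ a graph by joining $v$ to $sv$ for $s\in S$. Choose $n\ge L$ so large that the images of distinct classes in $X_n$ are at distance greater than $2L$. This is possible because no element of the finite ball of radius $2L$ in $\Lambda$ moves a point of one class to a point of another.

Choose independently a uniform radius $m\in\{0,\dots,L-1\}$ and fair signs $\sigma_1,\dots,\sigma_k$. Define $f:X_n\to\{\pm1\}$ to be $\sigma_j$ on the $m$-neighborhood of the image of $Z_j$, and $1$ elsewhere. This random function has two properties.

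- For adjacent $v,v'$, the event $f(v)\ne f(v')$ has probability at most $1/L$. Indeed, it forces $m$ to equal the smaller of the distances from $v$ and $v'$ to the image of $Z$.
- For $(x,y)\in J$, the product $f(x_n)f(y_n)$ is a fair sign, since $x$ and $y$ lie in different classes.

Define a random character $\chi$ of $A$ by $\chi(v,\lambda)=f(v)$ for $v\in X_n$, and $\chi=1$ on the other basis vectors. Then
$$\chi(\theta_{x,y}(h))=(f(x_n)f(y_n))^{\ell(h)},$$
where $\ell(h)$ is the number of basis vectors of the form $(n,\lambda)$ occurring in $h$. In particular, $q_e=\mathbb P(\chi(e)=-1)\le1/L$ for every $e\in E$.

Extend $\chi$ to $\tilde A$ as follows. Given $f$, let the $\chi(z_e)$ be independent signs, with mean $0$ if $\chi(e)=-1$ and mean $(1-1/L)/(1-q_e)$ otherwise. The law of $\chi$ is $\Lambda$-invariant, so $\varphi(a\lambda)=\mathbb E\chi(a)$ is positive definite on $K_0$. It satisfies
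$$\varphi|_\Lambda=1,\qquad\varphi(z_e)=\varphi(e+z_e)=1-\tfrac1L,\qquad\varphi(\theta_\omega(h))=\tfrac12\big(1+(-1)^{\ell(h)}\big)\quad(\omega\in J).$$

By Lemma B, $\varphi$ extends to $K_1$ with $\varphi|_R=1$. By Lemma B again, it extends to the subgroup of $G$ generated by $K_1$, $w$ and $\{t_\omega:\omega\in J\}$, with value $1$ on these stable letters. (By Britton's lemma, that subgroup is the corresponding HNN extension of $K_1$.) Extend $\varphi$ by zero to $G$.

This function vanishes at $\theta_{\omega_0}(n,1)\in H$. As $J$ increases and $L\to\infty$, it tends to $1$ at each generator of $G$, and hence at every element.

*Proof of* (A.3). Suppose that $g$ commutes with a finite index subgroup $\Lambda_0\subset\Lambda$. In the Bass–Serre tree of $G$, the group $\Lambda_0$ fixes both the vertex $o$ with stabilizer $K_1$ and the vertex $go$. It fixes no edge, because edge stabilizers are free or abelian, while $\Lambda_0$ is infinite and has property (T). Hence $go=o$, that is, $g\in K_1$.

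The same argument in the tree of $K_1$, whose edge stabilizers have order two, gives $g=a\lambda\in K_0$. Then $\lambda=1$, since $\Lambda$ has infinite conjugacy classes. Finally $a=0$, since every basis vector of $\tilde A$ has an infinite $\Lambda_0$-orbit. ∎
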